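\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{}[section]
{\theorembodyfont{\upshape} \newtheorem{rema}[prop]{}}
\numberwithin{equation}{section}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Fm}{\mathbf{F}_{-}}
\newcommand{\reali}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\um}{u_{-}}
\newcommand{\fiap}{\varphi_{ap}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\vp}{\mathtt{VP}(f_0,t_0)}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\parn}{\par\noindent}
\newcommand{\salto}{\par\vskip 0.2cm\noindent}
\newcommand{\fine}{\hfill$\square$\par\vskip 0.2cm\noindent}

\begin{document}

\begin{center}
{\LARGE On the control inequality for semilinear evolution equations.
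A short proof of the main theorem on approximate solutions.\par}
\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Morosi and Pizzocchero \cite{due} proved that, if an approximate solution of a
semilinear Volterra problem admits a solution $\cR$ of a scalar ``control
inequality'', then the Peano-Picard iterates converge, on the whole domain of
$\cR$, to an exact solution within distance $\cR$ of the approximate one. We
give a short proof of the full statement. The control inequality makes finite
the number $D(t)$ measuring the failure of the iterates to be Cauchy up to time
$t$. Cutting one integral in two gives $D(t) \leqs D(t)/2 + \Lambda D(t-h)$ with
$h>0$; since $D$ is zero before the initial time, it is always zero. No special
function, weighted norm, series, Gronwall lemma, fixed point theorem or
continuation of local solutions is involved.
\end{abstract}

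\noindent
\textbf{Keywords:} Semilinear evolution equations, a posteriori estimates,
successive approximations.
\parn
\textbf{AMS Subject classifications:} 34G20, 35A35, 45D05.

\section{Introduction.}
\label{intr}
This note concerns the theory of approximate solutions developed in
\cite{uno} \cite{due} for the problem
\begin{equation}
\dot\varphi(t) = \cA \varphi(t) + \cP(\varphi(t),t)~, \qquad \varphi(t_0) = f_0~,
\end{equation}
written as a fixed point equation $\varphi = \cJ(\varphi)$ for a Volterra
operator $\cJ$. In \cite{due} the nonlinearity takes values in a space $\Fm$
larger than the phase space $\Ff$; the loss is compensated by the semigroup
$e^{t\cA}$, whose norm from $\Fm$ to $\Ff$ has a bound $\um(t)$, possibly
singular at $t=0$.

The main theorem of that paper (Proposition 3.7 therein) starts from an
approximate solution $\fiap$, a bound $\cE$ on its error and a bound $\ell$ on
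the growth of $\cP$ around it. It asserts that any function $\cR$ on $[t_0,T)$
with
\[
\cE(t) + \int_{t_0}^t ds\, \um(t-s)\, \ell(\cR(s),s) \leqs \cR(t)
\]
certifies an exact solution $\varphi = \lim_k \cJ^k(\fiap)$ on $[t_0,T)$, such
that $\|\varphi(t)-\fiap(t)\| \leqs \cR(t)$. The existence results and error
bounds of \cite{due} for the Navier-Stokes equations, and the later ones of
\cite{accau}, rest on this statement.

It is immediate, as observed in \cite{uno} \cite{due}, that the iterates remain
in the tube of radius $\cR$ around $\fiap$. The issue is their convergence,
because $\cJ$ need not be a contraction for the sup norm on a long interval.
\salto
\textbf{The known approaches.}
\parn
(i) The proof in \cite{due}, Section 4, consists of five lemmas. It bounds the
$k$-th increment of the iteration through Beta integrals, and sums the
increments by means of the Mittag-Leffler function. For recent abstract
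principles giving bounds of this factorial type, see \cite{Buf} \cite{Wei}.
\parn
(ii) Another way is to solve the problem on short intervals and join the
pieces, as in the progressive contractions of Burton \cite{Bur}; a related
possibility, sketched in the Introduction of \cite{due}, combines local
existence, a nonlinear Gronwall lemma and a continuation argument. Either
procedure leaves the convergence of $\cJ^k(\fiap)$ on the whole interval to be
proved separately.
\parn
(iii) The shortest argument previously known to us is the routine adaptation of
Bielecki's method \cite{Bie} \cite{Cor}: on each compact interval one constructs
an exponentially weighted norm for which $\cJ$ is a contraction of the tube.
We compare it with our proof in Remarks \ref{compare}.
\salto
\textbf{The present approach.} All these methods estimate \textsl{how fast}
some iteration converges. Here this is superfluous, since the control inequality
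already says that the iterates are bounded. Thus
\[
D(t) := \limsup_{m,n\to\infty}\ \sup_{t_0 \leqs s \leqs t}
\|\cJ^m(\fiap)(s) - \cJ^n(\fiap)(s)\|
\]
is finite, and we only have to show that it is zero. If $h$ is small, the last
$h$ units of time in the Volterra integral contribute at most $D(t)/2$, while
the rest contributes at most a constant times $D(t-h)$. So $D(t-h)=0$ implies
$D(t)=0$, and the convergence follows.

The separate ingredients are classical. Working with an upper limit of
differences of iterates is an old device for equations under Osgood or Kamke
conditions: see \cite{Win} and \cite{CL}, Chapter 2. Its versions with tail
diameters, e.g.\ in \cite{Shi} \cite{Cza} \cite{Dia}, are the closest
antecedents of our argument. Separating the recent from the remote past is the
idea of the methods in (ii); it also occurs in \cite{Wei}, and is akin to the
fibre contraction principle of \cite{HP}. Our contribution is the way the two
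devices are combined. The arguments with upper limits usually arrive at an
integral inequality for the limit function, and then call on a comparison
lemma. By cutting the integral \textsl{before} taking the limit we get instead
an inequality between two numbers, and need neither of these passages.

Section \ref{setting} fixes the assumptions and Section \ref{teoria} states the
theorem; the entire proof is in Section \ref{prova}. Section \ref{further},
which is not needed for the main result, uses the same idea to obtain
uniqueness and to weaken the Lipschitz assumption. No result from the
references is used in our proofs.

\section{The abstract setting.}
\label{setting}
\textbf{Assumptions.} We are given $(\Ff,\Fm,\cA,\um,\cP)$ such that (H1)-(H3)
hold.
\salto
(H1) $\Ff$ and $\Fm$ are Banach spaces, with norms $\|~\|$ and $\|~\|_{-}$, and
$\Ff$ is continuously included in $\Fm$. The operator $\cA$ generates a strongly
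continuous semigroup $(e^{t\cA})_{t \geqs 0}$ on $\Fm$, which restricts to a
strongly continuous semigroup on $\Ff$.
\salto
(H2) The map $(f,t) \mapsto e^{t\cA} f$ sends $\Fm \times (0,+\infty)$
continuously into $\Ff$. The function $\um$ is positive and continuous on
$(0,+\infty)$ and, for $t>0$ and $f \in \Fm$,
\begin{equation}
\|e^{t\cA} f\| \leqs \um(t) \|f\|_{-}~, \qquad
\cU(t) := \int_0^t dr\, \um(r) < +\infty~. \label{semi}
\end{equation}
In particular, $\cU(t) \to 0 =: \cU(0)$ for $t \to 0^{+}$.
\salto
(H3) $\cP : \Dom\cP \subset \Ff \times \reali \to \Fm$ is continuous. If
$\cC \subset \Dom\cP$ is closed and bounded in $\Ff \times \reali$, there is
$L \in [0,+\infty)$ such that
\begin{equation}
\|\cP(f,s) - \cP(f',s)\|_{-} \leqs L \|f-f'\| \label{lip}
\end{equation}
whenever $(f,s), (f',s) \in \cC$.

\begin{rema}
\textbf{Remark.} These conditions follow from the assumptions (P1)-(P6) of
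\cite{due}. There $\um(t) = O(t^{\sigma-1})$ near zero, with $\sigma \in (0,1]$,
which makes $\cU$ finite. Moreover $\cP$ is there Lipschitz in both variables on
each set $\cC$ as above; this gives \eqref{lip}, and also continuity (take for
$\cC$ a convergent sequence with its limit).
\end{rema}
\textbf{The Volterra problem.} We fix $(f_0,t_0) \in \Dom\cP$ and
$T \in (t_0,+\infty]$. By a \textsl{curve} we mean a function
$\psi \in C([t_0,T),\Ff)$ whose graph $\{(\psi(t),t)\}$ lies in $\Dom\cP$.

\begin{prop}
\textbf{Definition.} For each curve $\psi$ we put
\begin{equation}
\cJ(\psi)(t) := e^{(t-t_0)\cA} f_0 +
\int_{t_0}^t ds\, e^{(t-s)\cA}\, \cP(\psi(s),s) \qquad (t \in [t_0,T))~.
\label{dej}
\end{equation}
A solution of the Volterra problem $\vp$ on $[t_0,T)$ is a curve $\varphi$ with
$\cJ(\varphi) = \varphi$.
\end{prop}
As usual, $\cJ(\psi) \in C([t_0,T),\Ff)$. Indeed, with
$g(s) := \cP(\psi(s),s)$ the integral equals
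$\int_0^{t-t_0} dr\, e^{r\cA} g(t-r)$. The integrand is continuous in $(r,t)$ for
$r>0$ and, for $t \leqs \tau < T$, its norm is at most
$\um(r) \max_{[t_0,\tau]} \|g\|_{-}$. So the integral exists in $\Ff$, and is
continuous in $t$ by dominated convergence.

\section{Approximate solutions: the main result.}
\label{teoria}
Any curve $\fiap$ can be regarded as an approximate solution of $\vp$. Following
\cite{due}, we attach two estimators to it.

\begin{prop}
\textbf{Definition.} An integral error estimator for $\fiap$ is a function
$\cE \in C([t_0,T),[0,+\infty))$ such that
\begin{equation}
\|\cJ(\fiap)(t) - \fiap(t)\| \leqs \cE(t) \qquad \mbox{for $t \in [t_0,T)$}~.
\label{err}
\end{equation}
\end{prop}

\begin{prop}
\textbf{Definition.} Let $\rho \in C([t_0,T),(0,+\infty])$. A growth estimator
of radius $\rho$ for $\cP$ from $\fiap$ is a continuous function
$\ell(r,t) \geqs 0$, defined for $t \in [t_0,T)$, $0 \leqs r < \rho(t)$ and
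nondecreasing in $r$, with this property: if $\|f - \fiap(t)\| < \rho(t)$, then
$(f,t) \in \Dom\cP$ and
\begin{equation}
\|\cP(f,t) - \cP(\fiap(t),t)\|_{-} \leqs \ell(\|f-\fiap(t)\|,t)~. \label{grow}
\end{equation}
\end{prop}
Here is the theorem of Morosi and Pizzocchero (\cite{due}, Proposition 3.7).

\begin{prop}
\label{main}
\textbf{Proposition.} Let $\fiap$ be a curve, with an integral error estimator
$\cE$ and a growth estimator $\ell$ of radius $\rho$. Let
$\cR \in C([t_0,T),[0,+\infty))$ fulfill $\cR < \rho$ and the control inequality
\begin{equation}
\cE(t) + \int_{t_0}^t ds\, \um(t-s)\, \ell(\cR(s),s) \leqs \cR(t)
\qquad \mbox{for $t \in [t_0,T)$}~. \label{control}
\end{equation}
Then (a) and (b) hold.
\parn
(a) The iterates $\varphi_0 := \fiap$, $\varphi_{k+1} := \cJ(\varphi_k)$ are
well defined and converge, uniformly on the compact subintervals of $[t_0,T)$,
to a solution $\varphi$ of $\vp$.
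\parn
(b) $\|\varphi(t) - \fiap(t)\| \leqs \cR(t)$ for all $t \in [t_0,T)$.
\end{prop}

\section{Proof of Proposition \ref{main}.}
\label{prova}
Call $\psi \in C([t_0,T),\Ff)$ \textsl{admissible} if
$\|\psi(t) - \fiap(t)\| \leqs \cR(t)$ for all $t$; such a function is a curve,
because $\cR < \rho$. We write
$\|\psi\|_t := \max_{t_0 \leqs s \leqs t} \|\psi(s)\|$, with the convention
$\|\psi\|_t := 0$ for $t < t_0$.
\salto
\textsl{Step 1. All the iterates are admissible.} This holds for $\varphi_0$.
If $\psi$ is admissible, then \eqref{err}, \eqref{semi}, \eqref{grow}, the
monotonicity of $\ell$ and \eqref{control} give
\begin{align*}
\|\cJ(\psi)(t) - \fiap(t)\|
&\leqs \cE(t) + \|\cJ(\psi)(t) - \cJ(\fiap)(t)\| \\
&\leqs \cE(t) + \int_{t_0}^t ds\, \um(t-s)\, \ell(\cR(s),s) \leqs \cR(t)~.
\end{align*}
\textsl{Step 2. For each $\tau \in [t_0,T)$ there are $h>0$ and
$\Lambda \geqs 0$ such that, for all admissible $\psi,\psi'$ and all
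$t \leqs \tau$,}
\begin{equation}
\|\cJ(\psi) - \cJ(\psi')\|_t \leqs \tfrac12 \|\psi - \psi'\|_t
+ \Lambda \|\psi - \psi'\|_{t-h}~. \label{key}
\end{equation}
The set $\cC_\tau := \{(f,s) \,|\, s \in [t_0,\tau],\
\|f - \fiap(s)\| \leqs \cR(s)\}$ is closed, bounded and contained in $\Dom\cP$;
let $L$ be its constant in \eqref{lip}. For $t_0 \leqs s \leqs t$ we have
\[
\|\cJ(\psi)(s) - \cJ(\psi')(s)\| \leqs
L \int_0^{s-t_0} dr\, \um(r)\, \|(\psi - \psi')(s-r)\|~.
\]
The norm under the integral is at most $\|\psi-\psi'\|_t$ where $r \leqs h$, and
at most $\|\psi-\psi'\|_{t-h}$ where $r > h$. So \eqref{key} holds if we take
$h$ with $L\,\cU(h) \leqs 1/2$, and $\Lambda := L\,\cU(\tau - t_0)$.
\salto
\textsl{Step 3. The iterates converge to a solution.} For $t \leqs \tau$ let
\begin{equation}
D(t) := \limsup_{m,n \to \infty} \|\varphi_m - \varphi_n\|_t~. \label{ded}
\end{equation}
By Step 1, $D(t) \leqs 2 \max_{[t_0,\tau]} \cR < +\infty$. Putting
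$\psi = \varphi_m$, $\psi' = \varphi_n$ in \eqref{key} and taking upper limits,
we find
\begin{equation}
D(t) \leqs \tfrac12 D(t) + \Lambda D(t-h)~, \qquad \mbox{i.e.,} \qquad
D(t) \leqs 2\Lambda\, D(t-h)~. \label{delay}
\end{equation}
But $D(t) = 0$ for $t < t_0$, so finitely many applications of \eqref{delay}
give $D(\tau) = 0$. Thus $(\varphi_k)$ is uniformly Cauchy on every
$[t_0,\tau]$. Its limit $\varphi$ is continuous and admissible, which is (b).
Finally, \eqref{key} gives
$\|\cJ(\varphi) - \varphi_{k+1}\|_\tau \leqs (\tfrac12 + \Lambda)
\|\varphi - \varphi_k\|_\tau \to 0$, whence $\cJ(\varphi) = \varphi$. \fine

\begin{rema}
\label{compare}
\textbf{Remarks. (i)} Step 1 is the argument of \cite{due}, Lemma 4.6. The
Lipschitz bound in Step 2 and the final passage to the limit also have their
counterparts there. The Beta integrals, the Gamma function inequality and the
Mittag-Leffler series of Lemmas 4.8 and 4.9 are replaced by the single line
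\eqref{delay}.
\parn
\textbf{(ii)} Bielecki's method also needs Step 1, the Lipschitz bound and the
passage to the limit. It goes on to introduce the norm
$\max_{[t_0,\tau]} e^{-\lambda t}\|\psi(t)\|$, to show that
$q := L \int_0^{\tau-t_0} dr\, e^{-\lambda r} \um(r) < 1$ for large $\lambda$,
to check that $\cJ$ is a $q$-contraction, and to sum a geometric series
(directly, or inside Banach's theorem) before returning to the sup norm. The
elementary way to obtain $q<1$ is the very cut made in Step 2, which gives
$q \leqs \frac12 + \Lambda e^{-\lambda h}$. Eq.\ \eqref{delay} shows that one can
stop at the cut: the weight, the contraction and the series can all be omitted.
\parn
\textbf{(iii)} Proposition \ref{main} asserts no rate of convergence, and we
have not rederived the explicit one in Lemma 4.9 of \cite{due}. Still, Step 2
works with any $\varepsilon>0$ in place of $1/2$, for a suitable $h$. Iterating
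it from the pair $(\fiap,\varphi)$ we obtain, for $k \geqs N$,
\[
\|\varphi_k - \varphi\|_\tau \leqs \Big(\max_{[t_0,\tau]} \cR\Big)
\sum_{j=0}^{N} \binom{k}{j} \Lambda^j \varepsilon^{k-j}~, \qquad
N := \Big\lfloor \frac{\tau - t_0}{h} \Big\rfloor~.
\]
Hence the convergence is faster than any geometric one.
\end{rema}

\section{Two further uses of the same argument.}
\label{further}
\textbf{Uniqueness.} The next fact is Proposition 2.5 of \cite{due}, where it is
deduced from a singular Gronwall lemma proved in an Appendix.

\begin{prop}
\textbf{Proposition.} Two solutions $\varphi,\varphi'$ of $\vp$ on $[t_0,T)$
coincide.
\end{prop}
\textbf{Proof.} Let $\tau \in [t_0,T)$. The union of the two graphs over
$[t_0,\tau]$ is a compact subset of $\Dom\cP$. Using it in place of $\cC_\tau$
in Step 2, we get \eqref{key} for $\varphi,\varphi'$. So the function
$t \mapsto \|\varphi - \varphi'\|_t$ fulfills \eqref{delay}, and vanishes at
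$\tau$. \fine
\textbf{Locally Lipschitz nonlinearities.} The factorial and weighted norm
estimates start from one Lipschitz constant valid on all of $\cC_\tau$. The
function $D$ does not need such a constant. Let us consider the following
condition.
\salto
(H3$'$) $\cP$ is continuous and, for each $(f_*,t_*) \in \Dom\cP$, there are
$\delta, L > 0$ such that \eqref{lip} holds for $(f,s),(f',s) \in \Dom\cP$ with
$\|f - f_*\| \leqs \delta$, $\|f' - f_*\| \leqs \delta$ and
$s \in [t_*,t_*+\delta]$.
\salto
This also follows from (P6) of \cite{due}, which requires $\Dom\cP$ to contain a
set of this shape for small $\delta$. In infinite dimension, (H3$'$) does not
provide a Lipschitz constant on $\cC_\tau$. In the proof below we examine the
last time up to which the iterates converge, as in \cite{Shi} \cite{Cza}.

\begin{prop}
\textbf{Proposition.} Proposition \ref{main} remains true if (H3) is replaced by
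(H3$\,'$).
\end{prop}
\textbf{Proof.} Step 1 of Section \ref{prova} is unchanged. We fix $\tau$,
define $D$ by \eqref{ded} and put $g_k(s) := \cP(\varphi_k(s),s)$. By
\eqref{grow}, on $[t_0,\tau]$ we have
$\|g_m - g_n\|_{-} \leqs M := 2\max_{s \in [t_0,\tau]} \ell(\cR(s),s)$.
\salto
\textsl{Step 1. If $t_0 \leqs a \leqs b \leqs \tau$ and $D(a)=0$, then}
\begin{equation}
D(b) \leqs \cU(b-a)\, \limsup_{m,n\to\infty}\, \max_{[a,b]} \|g_m - g_n\|_{-}
\leqs M\, \cU(b-a)~. \label{loc}
\end{equation}
In fact, on $[t_0,a]$ the iterates converge uniformly to a continuous function
$\varphi$, with graph in $\cC_\tau \subset \Dom\cP$. If $s_k \to s$ in this
interval, then $\varphi_k(s_k) \to \varphi(s)$ and so
$g_k(s_k) \to \cP(\varphi(s),s)$. By compactness,
$g_k \to \cP(\varphi(\cdot),\cdot)$ uniformly on $[t_0,a]$. Now \eqref{loc}
follows by cutting the integral in \eqref{dej} at $s=a$, which gives
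\[
\|\varphi_{m+1} - \varphi_{n+1}\|_b \leqs
\cU(\tau-t_0) \max_{[t_0,a]} \|g_m - g_n\|_{-}
+ \cU(b-a) \max_{[a,b]} \|g_m - g_n\|_{-}~.
\]
\textsl{Step 2. Conclusion.} We have $D(t_0)=0$, since $\varphi_k(t_0) = f_0$
for $k \geqs 1$. Let $a$ be the supremum of the zeros of $D$ in $[t_0,\tau]$.
By \eqref{loc}, $D(a) \leqs M\,\cU(a-a')$ for each such zero $a'$; so $D(a)=0$.

Suppose $a<\tau$, and take $\delta, L$ from (H3$'$) at the point
$(\varphi(a),a)$. Choose $b \in (a,\tau]$ with $M\,\cU(b-a) < \delta/3$. By
\eqref{loc} there is $N$ such that $\|\varphi_k - \varphi_N\|_b \leqs \delta/3$
for $k \geqs N$; in particular, $\|\varphi(a) - \varphi_N(a)\| \leqs \delta/3$.
Moving $b$ closer to $a$, we can also assume $b-a \leqs \delta$,
$L\,\cU(b-a)<1$ and $\|\varphi_N(s) - \varphi_N(a)\| \leqs \delta/3$ on $[a,b]$.
Then $\|\varphi_k(s) - \varphi(a)\| \leqs \delta$ for $k \geqs N$ and
$s \in [a,b]$. Therefore \eqref{lip} applies in \eqref{loc} and gives
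$D(b) \leqs L\,\cU(b-a) D(b)$. Thus $D(b)=0$, against the definition of $a$.

So $D(\tau)=0$ for every $\tau$. The limit $\varphi$ is admissible, and the
uniform convergence of $(g_k)$ on each $[t_0,\tau]$ allows us to pass to the
limit in $\varphi_{k+1} = \cJ(\varphi_k)$. \fine

\end{document}
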